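# The Penrose inequality and the total mean curvature of fill-ins of $S^1\times S^{n-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study compact manifolds of nonnegative scalar curvature whose boundary is mean convex and isometric to the product of a circle and a round sphere $S^{n-1}$, $3\le n\le 7$. We assume that the rotation of the circle extends to an isometric action which is free away from a fixed set of codimension two. With no further condition on the topology, we find the sharp upper bound for the total mean curvature of the boundary, and all the manifolds which attain it. For a long circle the extremal manifold is flat, as in the theorem of Shi and Tam. Below an explicit critical length it is a region of the Riemannian Schwarzschild manifold. The bound is York's formula for a black hole in a cavity.

## §0 Introduction

Shi and Tam [ST] proved that a convex body in Euclidean space has the largest total boundary mean curvature among all compact mean convex spin manifolds with nonnegative scalar curvature and the same boundary metric. Their theorem leads to a general question, studied by Mantoulidis and Miao [MM] and by Gromov [Gr]. Given a closed Riemannian manifold, how large can the total mean curvature of such a *fill-in* be, and which fill-in is extremal?

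Finiteness is now known in many cases, see [SWW, FHH], and [Ba] for the role of a lower bound on the mean curvature. Sharp bounds are rarer. They are known for certain star-shaped hypersurfaces [EMW], where the extremal fill-in is again flat. They are also known for flat tori [Wa], through the work of Brendle and Hung [BH].

For the boundary $S^1\times S^2$, physics predicts a different kind of answer. On a scalar flat four-manifold, $-\frac1{8\pi}$ times the total mean curvature is the gravitational action of [GH], and the length $\beta$ of the circle is the inverse temperature. York [Y] found that a Schwarzschild black hole in a cavity of radius $r$ has smaller action than flat space when $\beta<32\pi r/27$. Whiting and York [WY] extended the comparison to spherically symmetric static metrics satisfying the constraint equations.

The method of [ST] does not apply directly, because the positive mass theorem fails for ends modelled on $S^1\times\mathbb R^3$ [Wi]. It does hold when the circle is incompressible [CLSZ], which excludes black holes. A mass comparison for toric four-manifolds is given in [AKK].

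We prove York's formula without spherical symmetry and for any number of black holes. Throughout, $3\le n\le 7$, $\omega$ is the volume of the unit $(n-1)$-sphere, and mean curvature is the sum of the principal curvatures. Let $S^1_\beta$ be the circle of length $\beta$. A compact connected orientable manifold $(M^{n+1},\mathbf g)$ is an *invariant fill-in* of $S^1_\beta\times\Sigma$ if:

(i) $\partial M$ is isometric to $S^1_\beta\times\Sigma$;

(ii) $\mathbf g$ has nonnegative scalar curvature, and the mean curvature $\mathcal H$ of $\partial M$ for the outward normal is positive;

(iii) the rotation of $S^1_\beta$ extends to an isometric circle action on $M$ which is free outside its fixed set, and each component of the fixed set has codimension two.

The fixed set may be empty or disconnected. The orbits need not be orthogonal to hypersurfaces. Put
$$
\beta_n=\frac{4\pi}{n}\left(\frac{4(n-1)}{n^2}\right)^{\frac1{n-2}},\qquad\text{so that }\ \beta_3=\frac{32\pi}{27}.
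$$

**Theorem 1.** *Let $M$ be an invariant fill-in of $S^1_\beta\times S^{n-1}_r$, where $S^{n-1}_r$ is the round sphere of radius $r$. Then*
$$
\int_{\partial M}\mathcal H\le\omega\max_{0\le a\le r}\left\{(n-1)\beta r^{n-2}\sqrt{1-(a/r)^{n-2}}+2\pi a^{n-1}\right\}.\tag{0.1}
$$
*Equality holds exactly in the following two cases:*

(a) *$\beta\ge\beta_nr$, and $M$ is the product of $S^1_\beta$ and the Euclidean ball of radius $r$;*

(b) *$\beta\le\beta_nr$, and $M$ is the Riemannian Schwarzschild region with this boundary which has the larger of the two possible horizon radii.*

The flat comparison extends to all strictly convex hypersurfaces.

**Theorem 2.** *Let $\Sigma\subset\mathbb R^n$ be a closed convex hypersurface with mean curvature $H_0$ and with principal curvatures at least $1/r$. If $\beta\ge\beta_nr$, then every invariant fill-in $M$ of $S^1_\beta\times\Sigma$ satisfies*
$$
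\int_{\partial M}\mathcal H\le\beta\int_\Sigma H_0 .\tag{0.2}
$$
*If $\beta>\beta_nr$, equality holds only for the product of $S^1_\beta$ and the convex body bounded by $\Sigma$. The constant $\beta_n$ cannot be lowered.*

We expect both inequalities to hold without (iii), but we have not proved this.

Here is an outline of the argument. The orbit space of $M$ has an outer boundary $\Sigma$ and an inner boundary $B$, the fixed set. Its scalar curvature has no sign and $B$ need not be outer minimizing, so the Penrose inequality does not apply to it. We make it scalar flat by a conformal factor vanishing on $B$, and attach the extension of [ST] along $\Sigma$. The mass of the resulting manifold may be negative. We bound it from above in terms of $\Sigma$ and from below in terms of $B$. An integral identity then shows that the possible negative mass is paid for by the term $2\pi a^{n-1}$ in (0.1).

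The lower bound is an inequality for zero area singularities proposed by Bray. Robbins [R] treated a single singularity in dimension three. Bray and Jauregui [BJ] derived the general three-dimensional case from the Penrose inequality and a conjecture on harmonic conformal factors; see also [J]. Since we need an unconditional statement, we prove an approximate form of that conjecture by a fixed point argument.

In §1 we pass to the orbit space and compute the examples. The upper bound for the mass is proved in §2, and the lower bound in §3. Theorems 1 and 2 are proved in §4. In §5 we record what the argument gives without symmetry.

## §1 The orbit space and its conformal deformations

Let $M$ be an invariant fill-in with fixed set $B$, and let $(X^n,g)$ be the orbit space. Let $\xi$ be the Killing field of period $\beta$, and put $N=|\xi|$ and $\kappa=2\pi/\beta$. Outside $B$,
$$
\mathbf g=g+N^2\vartheta^2,
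$$
where $\vartheta$ is a connection form with $\vartheta(\xi)=1$. We write $R$ for the scalar curvature of $g$ and $H$ for the mean curvature of $\Sigma$ in $X$. The unit normal $\nu$ points out of $X$ along $\Sigma$, and into $X$ along $B$.

**Lemma 1.1.** *$X$ is a compact manifold with boundary $\Sigma\cup B$, and $g$ and $N$ are smooth up to the boundary. The function $N$ is positive off $B$, and*
$$
2\Delta N\le RN\ \text{ in }X,\qquad N=1,\ \ H+\partial_\nu N>0\ \text{ on }\Sigma,\qquad N=0,\ \ \partial_\nu N=\kappa\ \text{ on }B.\tag{1.1}
$$
*Moreover $\int_{\partial M}\mathcal H=\beta\int_\Sigma(H+\partial_\nu N)$.*

*Proof.* The action is free off $B$, so it turns each normal plane of $B$ once in time $\beta$. In normal polar coordinates, with $s$ the distance to $B$, the form $s^{-2}\mathbf g(\xi,\cdot)$ is smooth up to $s=0$, and $N=\kappa s+O(s^2)$. This gives the smoothness and the conditions on $B$. The curvature formulas for a Riemannian submersion give
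$$
R_{\mathbf g}=R-\frac{2\Delta N}{N}-\frac14N^2\sum_{i,j}(d\vartheta)_{ij}^2,\qquad \mathcal H=H+\frac{\partial_\nu N}{N}.\tag{1.2}
$$
The other statements follow. ∎

From here until the end of the proof of Theorem 4.1 we use only (1.1). Put $q=2(n-1)/(n-2)$ and $g_u=u^{4/(n-2)}g$. The metric $g_u$ is scalar flat if and only if
$$
\Delta u=\frac{R}{2q}u.\tag{1.3}
$$
A hypersurface of mean curvature $H$ in $g$ has mean curvature $u^{-n/(n-2)}(Hu+q\,\partial_\nu u)$ in $g_u$.

If $v$ has compact support in the interior of $X$, then
$$
\int\left(|\nabla v|^2+\tfrac12Rv^2\right)\ge\int\left(|\nabla v|^2+\frac{\Delta N}{N}v^2\right)=\int N^2|\nabla(v/N)|^2\ge0 .
$$
Hence
$$
\int\left(|\nabla v|^2+\frac R{2q}v^2\right)\ge\left(1-\frac1q\right)\int|\nabla v|^2 .
$$
So the Dirichlet problem for (1.3) is uniquely solvable and preserves positivity.

Let $\varphi$ be the solution with $\varphi=1$ on $\Sigma$ and $\varphi=0$ on $B$. It is positive off $B$, and $\partial_\nu\varphi>0$ on $B$ by the Hopf lemma. The mean curvature of $\Sigma$ in $g_\varphi$ is
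$$
\widehat H=H+q\,\partial_\nu\varphi .
$$

**Lemma 1.2.** *We have $\widehat H\ge H+\partial_\nu N>0$. Let $f>0$ be a smooth function on $B$, and let $\psi$ solve (1.3) with $\psi=1$ on $\Sigma$ and $\psi=f$ on $B$. Then*
$$
\int_\Sigma(H+\partial_\nu N)+D=\int_\Sigma\widehat H-q\int_Bf\,\partial_\nu\varphi+\kappa\int_Bf^q,\tag{1.4}
$$
*where*
$$
D=\int_X\left\{q(q-1)N\psi^{q-2}|\nabla\psi|^2+\psi^q\left(\tfrac12RN-\Delta N\right)\right\}\ge0 .
$$

*Proof.* By (1.3), the integrand of $D$ equals $N\Delta\psi^q-\psi^q\Delta N$. The same computation for $\varphi$ shows that $z=\varphi^q/N$ satisfies $\operatorname{div}(N^2\nabla z)\ge0$. Now $z=1$ on $\Sigma$ and $z\to0$ at $B$. Therefore $z\le1$, and $q\,\partial_\nu\varphi-\partial_\nu N=\partial_\nu z\ge0$ on $\Sigma$.

Green's formula for the pairs $(N,\psi^q)$ and $(\varphi,\psi)$ gives
$$
D=\int_\Sigma(q\,\partial_\nu\psi-\partial_\nu N)+\kappa\int_Bf^q,\qquad
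\int_\Sigma\partial_\nu\psi=\int_\Sigma\partial_\nu\varphi-\int_Bf\,\partial_\nu\varphi .
$$
Together these are (1.4). ∎

For $0\le a\le r$ define
$$
V=V(a)=\sqrt{1-(a/r)^{n-2}},\qquad E(a)=2\pi a^{n-1}-(n-1)\beta r^{n-2}(1-V).
$$
The right side of (0.1) is $(n-1)\omega\beta r^{n-2}+\omega\max E$.

**Example 1.** The product of $S^1_\beta$ and the ball of radius $r$ has total mean curvature $(n-1)\omega\beta r^{n-2}$. This corresponds to $E(0)=0$.

**Example 2.** Let $0<a<r$ and $W(s)=1-(a/s)^{n-2}$. The Riemannian Schwarzschild metric
$$
V^{-2}W\,d\tau^2+W^{-1}ds^2+s^2g_{S^{n-1}},\qquad s\ge a,\quad \tau\in S^1_\beta,
$$
is Ricci flat. It is smooth on $\mathbb R^2\times S^{n-1}$ exactly when
$$
\beta=\frac{4\pi aV}{n-2}.\tag{1.5}
$$
The region $s\le r$ is then an invariant fill-in. Its total mean curvature is $(n-1)\omega\beta r^{n-2}+\omega E(a)$.

**Lemma 1.3.** *The point $a=0$ maximizes $E$ if and only if $\beta\ge\beta_nr$. A positive maximum point exists if and only if $\beta\le\beta_nr$. It is then unique, and it is the larger of the two solutions of (1.5).*

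*Proof.* Since $a^{n-2}=r^{n-2}(1-V^2)$,
$$
E(a)=r^{n-2}(1-V)\{2\pi a(1+V)-(n-1)\beta\}.
$$
The maximum of $2\pi a(1+V)$ is $(n-1)\beta_nr$, attained at $V=(n-2)/n$. This proves the first two statements.

We have $E'\to-\infty$ as $a\to r$. So a positive maximum point satisfies $E'=0$, which is (1.5). At a solution of (1.5), $E\ge0$ is equivalent to $V\le(n-2)/n$. Finally, $aV=rV(1-V^2)^{1/(n-2)}$ increases in $V$ for $V^2<(n-2)/n$ and decreases afterwards. The last statement follows. ∎

## §2 The mass of the extension

Let $\Sigma$ be as in Theorem 2. Let $\Sigma_s$ be its outer parallel hypersurfaces, with metric $\gamma_s$, mean curvature $H_0$ and scalar curvature $R^s$. Let $\widehat H>0$ be a smooth function on $\Sigma$.

By [ST, Theorem 2.1] there is an asymptotically flat, scalar flat metric $u^2ds^2+\gamma_s$ on $\Sigma\times[0,\infty)$ in which $\Sigma$ has mean curvature $\widehat H$. Let $m$ be its ADM mass, in the usual normalization. Put $w=1/u$ and
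$$
\zeta(s)=\frac1{(n-1)\omega}\int_{\Sigma_s}H_0(w-1).
$$
The same theorem and the proof of [ST, Lemma 4.2] give
$$
\lim_{s\to\infty}\zeta(s)=-m,\qquad (n-1)\omega\,\zeta'=\frac12\int_{\Sigma_s}R^s\,\frac{(w-1)^2}{w}.\tag{2.1}
$$
We need to retain the right side of the second formula. For round $\Sigma$ and $n=3$, the next estimate goes back to Miao [M2].

**Lemma 2.1.** *We have $2m<r^{n-2}$ and*
$$
\int_\Sigma\widehat H\le\int_\Sigma H_0+(n-1)\omega r^{n-2}\left(\sqrt{1-2mr^{2-n}}-1\right).\tag{2.2}
$$

*Proof.* Put $\ell=(r+s)^{n-2}$. The principal curvatures $k_i$ of $\Sigma_s$ are at least $1/(r+s)$. Hence
$$
R^s=\sum_ik_i(H_0-k_i)\ge\frac{n-2}{r+s}H_0=\frac{\ell'}{\ell}H_0 .
$$
Using the Gauss map,
$$
\int_{\Sigma_s}H_0=\int_{S^{n-1}}\sum_i\prod_{j\ne i}k_j^{-1}\le(n-1)\omega\ell .
$$
Thus $0<\int H_0w\le(n-1)\omega(\ell+\zeta)$. The Cauchy–Schwarz inequality gives
$$
\left(\int H_0(w-1)\right)^2\le\int H_0w\,\int H_0\frac{(w-1)^2}{w}.
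$$
Inserting these estimates in (2.1), we obtain
$$
\zeta'\ge\frac{\ell'\zeta^2}{2\ell(\ell+\zeta)},\qquad\text{that is,}\qquad\left(\zeta+\frac{\zeta^2}{2\ell}\right)'\ge0 .
$$
The expression in parentheses tends to $-m$. Therefore $0<(\ell+\zeta)^2\le\ell^2-2m\ell$ at $s=0$, which is (2.2). ∎

## §3 A lower bound for the mass on manifolds with boundary

Let $(Z^n,h)$ be a complete, connected, scalar flat manifold with one asymptotically flat end and with compact boundary $B\neq\emptyset$. In this section $\nu$ points into $Z$, and $H$ is the mean curvature of $B$. Nothing is assumed about $H$ or about the topology.

We use the Riemannian Penrose inequality [Br, BL] in the following form. Suppose that an asymptotically flat $n$-manifold, $3\le n\le7$, has nonnegative scalar curvature, and that its boundary is minimal and outer minimizing, with total area $A$. Then its mass is at least $\frac12(A/\omega)^{(n-2)/(n-1)}$.

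Let $\phi$ be the harmonic function with $\phi=0$ on $B$ and $\phi\to1$ at infinity.

**Lemma 3.1.** *Suppose $h$ is smooth, and let $\theta>0$. There is a smooth positive harmonic function $u$ on $Z$, tending to $1$, with the following property. In the metric $h_u$, the boundary $B$ is enclosed by a smooth outer minimizing minimal hypersurface of area at least $\int_Bu^q-\theta$.*

The hypersurface may share components with $B$. In the proof we make $B$ minimal where it is touched by its outermost enclosure of least area, and we allow it to be mean convex elsewhere.

*Proof.* Fix $k>1+\max|H|$. We use parameters $\Lambda\ge1$, $0<\epsilon\le1/(2k)$ and $\delta>0$, chosen in this order. Constants $C_i$ depend only on $(Z,h)$ and $k$.

*Step 1: Enclosures.* Attach an inner collar $O$ to $Z$ along $B$. Let $\mathcal W$ be the set of $BV$ functions $w$ with bounded support such that $0\le w\le1$ and $w=1$ on $O$. For a positive continuous $u\le2\Lambda$ which is harmonic and tends to $1$, set
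$$
A(u)=\min_{w\in\mathcal W}\int u^q|Dw| .
$$
The integral includes the jump of $w$ along $B$.

Outside a compact set depending only on $\Lambda$, the coordinate spheres are strictly mean convex in $h_u$. So minimizers exist and are supported in a fixed compact set. They form a convex set $W(u)$.

By the coarea formula, almost every set $\{w>t\}$, with $w\in W(u)$ and $0<t<1$, has least $h_u$-perimeter among bounded sets containing $O$. A union of two such minimizing sets is minimizing. Hence there is a largest one, $F(u)$, and
$$
w=0\ \text{ almost everywhere outside }F(u),\qquad w\in W(u).\tag{3.1}
$$

*Step 2: A fixed point.* Use normal coordinates $(b,s)\in B\times[0,2\delta]$. Choose a smooth kernel $K_\delta(b,b')\ge0$ on $B\times B$, supported where $d(b,b')\le\delta$, with $\int K_\delta\,db=1$ and $\int K_\delta\,db'\le2$. Put
$$
\bar w(b)=\frac1\delta\int_\delta^{2\delta}w(b,s)\,ds,\qquad \eta_w(b)=\frac1\epsilon\int_BK_\delta(b,b')\,\bar w(b')\,db' .
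$$
Then $\eta_w$ is smooth and $0\le\eta_w\le2/\epsilon$.

Given $w\in\mathcal W$ and a continuous $f\ge0$ on $B$, let $u=u(f,w)$ be the harmonic function tending to $1$ with
$$
-q\,\partial_\nu u+(\eta_w+k)u=(H+k)\min(f,\Lambda)\quad\text{on }B.\tag{3.2}
$$
This problem is coercive. The constant $2\Lambda$ is a supersolution. For small $c=c(\epsilon)>0$, the function $c+(1-c)\phi$ is a subsolution. Thus $c\le u\le2\Lambda$, and $\partial_\nu u$ is bounded. By the Hölder estimate for the Neumann problem, for some $\alpha>0$,
$$
c\le u\le2\Lambda,\qquad\|u\|_{C^\alpha(Z)}\le L,\tag{3.3}
$$
with $c$ and $L$ independent of $f$, $w$ and $\delta$. Every element of $W(u)$ has total variation at most $(2\Lambda/c)^q|B|$.

Let $\mathcal K$ consist of the pairs $(f,w)$ such that $f\ge0$, $\|f\|_{C^\alpha(B)}\le L$, and $w\in\mathcal W$ obeys the above bounds on support and variation. This is a compact convex subset of $C(B)\times L^1$. Consider the correspondence
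$$
(f,w)\longmapsto\{u|_B\}\times W(u),\qquad u=u(f,w).
$$
It maps $\mathcal K$ into itself and has nonempty convex values. Its graph is closed, because $u$ depends continuously on $(f,w)$ in the uniform norm and the weighted variation is lower semicontinuous.

The Kakutani–Fan–Glicksberg theorem gives a fixed point. We now have $f=u|_B$ and $w\in W(u)$. The data in (3.2) are Hölder continuous, so $u$ is $C^1$ up to $B$. Writing $\eta=\eta_w$, we get from (3.2)
$$
-q\,\partial_\nu u+\eta f\le kf .\tag{3.4}
$$

*Step 3: The area of the enclosure.* For almost every $b$, the variation of $w(b,\cdot)$ up to height $2\delta$ is at least $1-\bar w(b)$. By the uniform continuity in (3.3),
$$
A(u)\ge\int_Bf^q(1-\bar w)-o(1)=\int_Bf^q-\epsilon\int_B\eta f^q-o(1).
$$
Here $o(1)\to0$ as $\delta\to0$ with $\Lambda$ and $\epsilon$ fixed. We take $\delta$ so small that this error is at most $\epsilon$.

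The function $u^q$ is subharmonic, so its flux through $B$ is at most its flux at infinity. By Green's formula,
$$
\int_B\partial_\nu u^q\le q\int_B\partial_\nu u=q\int_B(1-f)\,\partial_\nu\phi\le C_1 .
$$
Multiplying (3.4) by $f^{q-1}$ gives $\int\eta f^q\le k\int f^q+C_1$. Hence
$$
A(u)\ge(1-k\epsilon)\int_Bf^q-(C_1+1)\epsilon .\tag{3.5}
$$

*Step 4: Removal of the truncation.* By (3.4), $-q\,\partial_\nu u\le ku$ on $B$. The local boundedness estimate for subsolutions of this Robin problem gives
$$
\sup f\le C_2\left(1+\|f\|_{L^q(B)}\right).
$$
Also $u\le1+(1-\phi)\sup f$ and $1-\phi=O(|x|^{2-n})$. Comparison with a coordinate sphere of radius comparable to $(1+\sup f)^{1/(n-2)}$ therefore gives
$$
A(u)\le C_3(1+\sup f)^{q/2}.
$$
Together with (3.5), these estimates imply $\sup f\le C_4$.

We choose $\Lambda>C_4$ at the start. Then (3.2) becomes
$$
Hu+q\,\partial_\nu u=\eta u .\tag{3.6}
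$$
In particular $u$ is smooth up to $B$. By (3.5), $A(u)\ge\int_Bf^q-\theta$ when $\epsilon$ is small.

*Step 5: The largest enclosure is minimal.* Let $F=F(u)$, and let $\partial F$ be the support of its perimeter measure. We claim that, for $\delta$ small and every $b\in B\cap\partial F$, the set
$$
\{(b',s):\ d(b,b')\le\delta,\ \ \delta\le s\le2\delta\}\tag{3.7}
$$
meets $F$ in a null set.

By (3.3) and the smoothness of the obstacle $O$, the sets $F$ are almost minimizers of perimeter, with constants independent of $\delta$. Suppose the claim fails along a sequence $\delta\to0$, and dilate by $1/\delta$ about the corresponding points $b$. A subsequence converges locally in $L^1$, with local Hausdorff convergence of the boundaries, to a perimeter minimizing set in $\mathbb R^n$.

The limit contains $\{s<0\}$ and has the origin on its boundary. A nontrivial minimizing set containing a half-space is a half-space, see [Gi, Chapter 17]. So the limit is $\{s<0\}$. The dilates of (3.7) are bounded and stay a fixed distance away from this set. Hence they eventually lie outside the dilates of $F$, a contradiction.

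By the claim and (3.1), $\eta=0$ on $B\cap\partial F$. By (3.6), $B$ has zero mean curvature in $h_u$ on this contact set.

The metric $h_u$ is smooth and $n\le7$. So $\partial F$ is $C^{1,1}$, it is minimal off $B$, and its mean curvature equals that of $B$ almost everywhere on the contact set [HI, §1]. Its mean curvature thus vanishes almost everywhere, and it is a smooth minimal hypersurface. It is outer minimizing and has area $A(u)$. ∎

We now allow $h$ to be only Lipschitz along a closed interior hypersurface $\Sigma$. We require that $h$ be smooth and scalar flat on each side, and that the two sides induce the same metric and mean curvature on $\Sigma$.

**Theorem 3.1.** *Let $m$ be the ADM mass of $h_\phi$, and put*
$$
y=\left(\frac1\omega\int_B(\partial_\nu\phi)^{q/(q-1)}\right)^{(q-1)/q}.
$$
*Then*
$$
m\ge-\frac{2y^2}{(n-2)^2}.\tag{3.8}
$$

*Proof.* Suppose first that $h$ is smooth. We argue as in [BJ]. Take $u$ from Lemma 3.1 and put $x=(\omega^{-1}\int_Bu^q)^{1/q}$. By the formula for the mass under a conformal change, Green's formula and Hölder's inequality,
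$$
m(h_u)=m+\frac{2}{(n-2)\omega}\int_Bu\,\partial_\nu\phi\le m+\frac{2xy}{n-2}.
$$
Since $2/q=(n-2)/(n-1)<1$, the Penrose inequality gives
$$
m(h_u)\ge\tfrac12x^2-\tfrac12(\theta/\omega)^{2/q}.
$$
The minimum over $x$ of $\frac12x^2-2xy/(n-2)$ is $-2y^2/(n-2)^2$. Letting $\theta\to0$ proves (3.8).

In the Lipschitz case we use Miao's smoothing [M1]. It gives smooth metrics converging uniformly to $h$ and equal to $h$ outside shrinking neighborhoods of $\Sigma$. Their scalar curvatures are uniformly bounded, because the mean curvatures agree.

We make these metrics scalar flat by conformal factors equal to $1$ on $B$ and at infinity. As in [M1, §4], the factors converge uniformly to $1$ and the masses converge. The corrected metrics converge smoothly near $B$, so the corresponding functions $\partial_\nu\phi$ converge uniformly on $B$. Since
$$
m=m(h)-\frac2{(n-2)\omega}\int_B\partial_\nu\phi ,
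$$
both sides of (3.8) pass to the limit. ∎

## §4 Compact manifolds with boundary and with a circle action

**Theorem 4.1.** *Let $(X^n,g)$ be compact, connected and orientable, with boundary $\Sigma\cup B$, where $\Sigma$ is isometric to a hypersurface as in Theorem 2. Let $N$ be smooth, positive off $B$, and satisfy (1.1) with $\kappa=2\pi/\beta$. Then*
$$
\beta\int_\Sigma(H+\partial_\nu N)\le\beta\int_\Sigma H_0+\omega E(a)\tag{4.1}
$$
*for some $a\in[0,r)$. Here $a=0$ if $B$ is empty, and $a>0$ otherwise.*

*Proof.* Suppose $B$ is empty. Then $g_\varphi$ is a scalar flat fill-in of $\Sigma$ with mean curvature $\widehat H>0$. The theorem of Shi and Tam, which needs no spin assumption for $n\le7$ (see [EMW]), gives $\int\widehat H\le\int H_0$. Now (4.1) follows from Lemma 1.2.

Suppose $B$ is not empty. Attach to $(X\setminus B,g_\varphi)$ the extension of §2 with mean curvature $\widehat H$. This gives a manifold $Z$ with boundary $B$, and a metric $\hat g$ on $Z\setminus B$ of mass $m$.

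We first put $\hat g$ in the form required by Theorem 3.1. Choose a smooth function $\Phi$, positive off $B$, which equals $\varphi$ near $B$ and equals $1$ outside a small neighborhood of $B$. The metric $h'=\Phi^{-4/(n-2)}\hat g$ equals $g$ near $B$. Its conformal Laplacian has a smooth, compactly supported potential. Its quadratic form, for the Dirichlet condition, is $\int\Phi^2|\nabla(v/\Phi)|^2$.

By the Fredholm alternative, equation (1.3) for $h'$ has a positive solution $U$ with $U=1$ on $B$ and $U\to1$ at infinity. It is $C^1$, and smooth on each side of $\Sigma$. Thus $h=h'_U$ satisfies the hypotheses of Theorem 3.1, with
$$
\phi=\Phi/U,\qquad h_\phi=\hat g,\qquad \partial_\nu\phi=\partial_\nu\varphi\ \text{ on }B .
$$

Let $y>0$ be as in that theorem. Define $a\in(0,r)$ by
$$
y=\frac{(n-2)\,a^{(n-2)/2}}{2V(a)} .
$$
This is possible because the right side increases from $0$ to $\infty$. Then (3.8) reads $-2m\le a^{n-2}/V^2$, so that $1-2mr^{2-n}\le V^{-2}$. By Lemma 2.1,
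$$
\int_\Sigma\widehat H\le\int_\Sigma H_0+(n-1)\omega r^{n-2}\left(V^{-1}-1\right).\tag{4.2}
$$

In Lemma 1.2, take $f$ to be the multiple of $(\partial_\nu\varphi)^{1/(q-1)}$ for which
$$
\int_Bf^q=\omega a^{n-1}.\tag{4.3}
$$
Hölder's inequality is an equality for this $f$, so
$$
q\int_Bf\,\partial_\nu\varphi=q\,\omega\,a^{(n-2)/2}\,y=(n-1)\omega r^{n-2}\left(V^{-1}-V\right).\tag{4.4}
$$
Substituting (4.2)–(4.4) into (1.4), we obtain
$$
\beta\int_\Sigma(H+\partial_\nu N)+\beta D\le\beta\int_\Sigma H_0+\omega E(a).\tag{4.5}
$$
Since $D\ge0$, the theorem is proved. ∎

*Proof of Theorem 2.* Inequality (0.2) follows from Lemma 1.1, Lemma 1.3 and Theorem 4.1. If $\Sigma=S^{n-1}_r$ and $\beta<\beta_nr$, Example 2 violates (0.2). So $\beta_n$ cannot be lowered.

Suppose $\beta>\beta_nr$ and equality holds. Since $E(a)<0$ for $a>0$, the set $B$ is empty. Then (1.4) gives $D=0$ and $\int\widehat H=\int H_0$. From $D=0$ we get $\varphi=1$, then $R=0$ and $\Delta N=0$. Hence $N=1$, and $d\vartheta=0$ by (1.2).

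By the rigidity statement in [ST, EMW], $X$ is the convex body bounded by $\Sigma$. A flat circle bundle over it is trivial. So $M=S^1_\beta\times X$. ∎

*Proof of Theorem 1.* Inequality (0.1) follows from Lemma 1.1 and Theorem 4.1. The examples and Lemma 1.3 show that equality holds in cases (a) and (b).

Conversely, suppose that equality holds. If $B$ is empty, then $\max E=0$, so $\beta\ge\beta_nr$. The preceding proof then gives case (a).

Let $B$ be nonempty. By (4.5), $D=0$ and $a$ is a positive maximum point of $E$. By Lemma 1.3, $\beta\le\beta_nr$ and $a$ is the larger solution of (1.5). From $D=0$ we get $\psi=1$, $f=1$, $R=0$ and $\Delta N=0$. By (1.2), $R_{\mathbf g}=0$ and $d\vartheta=0$. Using (4.3), (1.5) and equality in (4.5), we find
$$
\int_\Sigma\partial_\nu N=\kappa|B|=\frac{(n-2)\omega a^{n-2}}{2V},\qquad\int_\Sigma H=(n-1)\omega r^{n-2}V.\tag{4.6}
$$

Next we show that $\mathbf g$ is Ricci flat. Let $\chi\ge0$ be an invariant function with compact support in the interior of $M$, and put $\mathbf g_t=\mathbf g+t\chi\,\mathrm{Ric}_{\mathbf g}$. For small $t$, make $\mathbf g_t$ scalar flat by a conformal factor $v_t$ equal to $1$ on $\partial M$. By uniqueness $v_t$ is invariant, and $v_0=1$.

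The result is an invariant fill-in with total mean curvature
$$
\int_{\partial M}\mathcal H+\frac12\int_MR_{\mathbf g_t}v_t\,d\mathrm{vol}_{\mathbf g_t}.
$$
By (0.1) this is largest at $t=0$. Its derivative there is $-\frac12\int\chi|\mathrm{Ric}_{\mathbf g}|^2$. Hence $\mathrm{Ric}_{\mathbf g}=0$.

On $X$ this gives $\nabla^2N=N\,\mathrm{Ric}_g$. Since $N$ is harmonic and equals $1$ on $\Sigma$, we have $\mathrm{Ric}_g(\nu,\nu)=-H\,\partial_\nu N$ there. Let $\mathring A$ be the trace-free second fundamental form of $\Sigma$. The Gauss equation becomes
$$
\frac{(n-1)(n-2)}{r^2}+|\mathring A|^2=2H\,\partial_\nu N+\frac{n-2}{n-1}H^2 .\tag{4.7}
$$
So $H$ never vanishes, and it is positive by (4.6).

Divide (4.7) by $H$ and integrate. Using $\int H^{-1}\ge|\Sigma|^2/\int H$ and the second formula in (4.6), we get
$$
2\int_\Sigma\partial_\nu N\ge(n-2)\omega r^{n-2}\left(V^{-1}-V\right)=\frac{(n-2)\omega a^{n-2}}{V}.
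$$
By the first formula in (4.6), this is an equality. Therefore $\mathring A=0$ and $H$ is constant, and then $\partial_\nu N$ is constant by (4.7). Since also $d\vartheta=0$, the boundary $\partial M$ has the same second fundamental form as in Example 2.

Attach the region $s\ge r$ of Example 2 to $M$. The result $\widehat M$ is complete, $C^{1,1}$ and Ricci flat. It is therefore real analytic in harmonic coordinates [DK].

The Schwarzschild manifold is complete, analytic and simply connected. So the identity map of the region $s>r$ extends to a Riemannian covering of $\widehat M$ by the Schwarzschild manifold. This region has infinite volume and compact complement in both manifolds, so the covering has one sheet. This is case (b). ∎

## §5 Fill-ins without a circle action

The action was used in the proof of the inequalities only to produce the pair $(X,N)$. A foliation by minimal hypersurfaces produces such pairs as well.

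**Theorem 5.1.** *Inequalities (0.1) and (0.2) remain true if (iii) is replaced by the following condition. There are a compact connected orientable manifold $X$ with boundary $\Sigma\cup B$, and a smooth family of minimal embeddings $F_\tau:X\to M$, $\tau\in S^1_\beta$, such that:*

(a) *the $F_\tau$ agree on $B$, and their normal speed is positive off $B$;*

(b) *$F_\tau(p)=(\tau,p)$ for $p\in\Sigma$, and $F_\tau(X)$ meets $\partial M$ orthogonally there;*

(c) *the conormal of $F_\tau(X)$ along $B$ turns with constant angular speed $2\pi/\beta$.*

*Proof.* Fix $\tau$. Let $\mathbf n$ be the unit normal of $F_\tau$, $A$ its second fundamental form, and $N=\langle\partial_\tau F,\mathbf n\rangle$. The Jacobi and Gauss equations give
$$
2\Delta N=(R-R_{\mathbf g}-|A|^2)N\le RN .
$$
On $\Sigma$ we have $N=1$. Differentiating the orthogonality in (b) shows that $\partial_\nu N$ is the normal curvature of $\partial M$ in the direction $\mathbf n$. Hence $\mathcal H=H+\partial_\nu N$. By (a) and (c), $N=0$ and $\partial_\nu N=2\pi/\beta$ on $B$.

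So (1.1) holds for each $\tau$. We apply Theorem 4.1 and average over $\tau$. ∎

For a general fill-in, the angular speed of minimal hypersurfaces spanning $B$ varies from point to point, and the argument no longer closes. We do not know whether (0.1) holds for all fill-ins satisfying (i) and (ii).
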